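\documentclass[a4paper,12pt]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\tm}{t_{\max}}

\title{\bf Sharp threshold and decay rate in the return to equilibrium problem for a floating cylinder in shallow water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear Cummins equation derived by Bocchi for a cylinder released in still shallow water. For the energy conserving version of this equation we describe the motion for every initial displacement. There is a critical release height: below it the solid returns to equilibrium, at it the solid approaches the bottom in infinite time, and above it the solid reaches the bottom in finite time. We also treat the version with a quadratic term coming from the exterior flow, for which the energy is not conserved. We prove global existence and return to equilibrium on a range which contains Bocchi's and does not shrink in the shallow water limit, and we show that larger data can dry the wall of the solid. In both cases the displacement of a returning solid behaves like $-R^2\delta_0/(2gh_0t^2)$, where $R$ is the radius, $h_0$ the depth and $\delta_0$ the initial displacement.
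\end{abstract}

\section{Introduction}
In a decay test a floating body is held away from its rest position in still water and then let go. One would like to know from which positions it comes back, and how fast it does so. The linear theory goes back to John \cite{John} and to Cummins \cite{Cummins}, who described the motion by an equation with memory. Ursell \cite{Ursell} found that a horizontal cylinder in deep water ends its motion with an algebraic, non-oscillating tail. In one horizontal dimension, Lannes \cite{Lannes} reduced the nonlinear shallow water problem to an ODE, and Beck and Lannes \cite{BL} studied the effect of dispersion.

In two horizontal dimensions the memory is present even without dispersion. Bocchi \cite{Bocchi} considered a vertical cylinder of radius $R$, height $H$ and density $\rho_m$ in a fluid of density $\rho$ and depth $h_0$. With linear shallow water equations around the solid and nonlinear ones beneath it, he obtained for the vertical displacement $\delta_G$ the case $\theta=1$ of
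\begin{equation}\label{dim}
\begin{gathered}
\Big(m+\frac{b}{h_w}\Big)\ddot\delta_G=-\mathfrak c\,\delta_G+\mathfrak c\,\zeta+\Big(\frac{b}{2h_w^2}+\theta\,\frac{b}{(h_0+\zeta)^2}\Big)\dot\delta_G^2,\\
\zeta(t)=\int_0^tF(s)\dot\delta_G(t-s)\,ds-\frac{R}{2v_0}\dot\delta_G(t),\qquad \delta_G(0)=\delta_0,\quad\dot\delta_G(0)=0.
\end{gathered}
\end{equation}
Here $h_w=h_{w,eq}+\delta_G$ is the fluid height under the solid and $\zeta$ is the surface elevation at its wall; the other symbols are recalled in Section \ref{sec:eq}. His main result \cite[Theorem 3.11]{Bocchi} states that the solution is global under a condition which, since $F$ is positive, reads
\begin{equation}\label{old}
|\delta_0|<\min\big(h_{w,eq},\,h_0\sqrt\mu\big),\qquad \mu=\frac{\rho_mHh_0}{\rho R^2}.
\end{equation}
Convergence to equilibrium is not proved there. Moreover $\mu<h_0^2/R^2$, so \eqref{old} allows only small displacements in the shallow water regime $h_0\ll R$.

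The proof in \cite{Bocchi} rests on the conservation of energy. This holds for $\theta=0$, which is the equation actually produced by the linear-nonlinear model of that paper, but not for $\theta=1$ (Remark \ref{rem:theta}). We therefore treat both equations.

More recently, Beck, Contentin and Martaud \cite{BCM} studied the axisymmetric problem for the Boussinesq equations. Their results on the return to equilibrium concern the linear regime and require a technical assumption. Without dispersion they give $\delta_G\in H^2(t^\beta dt)$ for $0<\beta<2$. We know of no earlier convergence result for the nonlinear equation \eqref{dim}.

The aim of this paper is to determine when the solid returns to equilibrium, and at which rate. For $\theta=0$ we give a complete answer: it returns if and only if $-h_{w,eq}<\delta_0<\delta^*$, for some finite threshold $\delta^*>h_{w,eq}$. For $\theta=1$ we prove that it returns when
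\begin{equation}\label{new}
|\delta_0|<h_{w,eq}\qquad\text{and}\qquad \delta_0^2\le h_0^2\max\Big(\mu,\ \frac34\mu+\frac9{100}\Big).
\end{equation}
This range contains \eqref{old}, and its second condition allows $|\delta_0|\le0.3\,h_0$ however small $\mu$ is. That condition cannot be dropped, but we do not determine the exact range for $\theta=1$. In all these cases of return,
\begin{equation}\label{dimtail}
\delta_G(t)=-\frac{R^2}{2gh_0}\Big(\frac{\delta_0}{t^2}+\frac{2}{t^3}\int_0^\infty\delta_G(s)\,ds\Big)+O\Big(\frac{\log t}{t^4}\Big)\qquad\text{as }t\to+\infty .
\end{equation}
The leading term depends neither on the mass of the solid nor on the nonlinearity.

\subsection{Outline of the paper}
In Section \ref{sec:eq} we put \eqref{dim} in dimensionless form and bound the radiated energy from below, using the complete monotonicity of $F$. In Section \ref{sec:long} we derive \eqref{dimtail} from suitable a priori bounds. Section \ref{sec:cons} deals with $\theta=0$. The threshold in Theorem \ref{thmA} comes from two facts: the first minimum of the solid is its lowest position, and the first descent obeys a comparison principle. In Section \ref{sec:quad} we prove Theorem \ref{thmB} on $\theta=1$, by showing that the waves carry away more energy than the quadratic term supplies. Appendix \ref{app} contains the facts we need on Bessel functions.

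\section{Integro-differential equation for the solid motion}\label{sec:eq}
\subsection{Dimensionless form and energy balance}
As in \cite{Bocchi}, the solid has a flat bottom which stays in contact with the fluid, and
\[
m=\rho_m\pi R^2H,\quad \mathfrak c=\rho g\pi R^2,\quad b=\frac{\pi\rho R^4}{8},\quad v_0=\sqrt{gh_0},\quad h_{w,eq}=h_0-\frac{\rho_mH}{\rho}>0.
\]
The impulse response function is $F(t)=\frac12k(v_0t/R)$, where $k$ has Laplace transform
\[
\mathcal L(k)(s)=1-Z(s),\qquad Z(s)=\frac{K_0(s)}{K_1(s)}=-i\,\frac{H_0^{(1)}(is)}{H_1^{(1)}(is)} .
\]
From now on time is measured in units of $R/v_0$. We set $a=h_{w,eq}/h_0\in(0,1)$ and
\[
x=\frac{\delta_G}{h_0},\qquad v=\dot x,\qquad w=k*v,\qquad u=v-w=-\frac{2\zeta}{h_0},
\]
where $*$ is the convolution on $[0,t]$. Then \eqref{dim} becomes
\begin{equation}\label{eq}
M(x)\dot v+\frac12M'(x)v^2+x=-\frac12\Gamma_\theta(u,v),\qquad x(0)=x_0>-a,\quad v(0)=0,
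\end{equation}
with
\[
M(x)=\mu+\frac1{8(a+x)},\qquad \Gamma_\theta(u,v)=u-\theta\frac{v^2}{(2-u)^2}.
\]
We always assume $x_0\ne0$. The right-hand side of this Volterra system for $(x,v,w)$ is smooth on the open set where $x>-a$ and, if $\theta=1$, $u<2$. The kernel is smooth by Lemma \ref{kernel} below. Picard iteration therefore gives a unique smooth maximal solution on $[0,\tm)$, and $\tm=+\infty$ if $(x,v,w)$ stays in a compact subset of that open set.

Let us introduce
\[
T=M(x)v^2,\qquad e=T+x^2,\qquad \Rad(t)=\int_0^tu\,v\,ds .
\]
Up to the factor $\mathfrak ch_0^2/2$, $e$ is the energy of the solid and of the fluid beneath it, and $\Rad$ is the energy radiated into the exterior domain. Multiplying \eqref{eq} by $2v$ we get
\begin{equation}\label{energy}
\dot e=-v\,\Gamma_\theta(u,v),\qquad e(t)+\Rad(t)=x_0^2+\theta\int_0^t\frac{v^3}{(2-u)^2}\,ds .
\end{equation}

\begin{remark}\label{rem:theta}
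Let $q=-R\dot\delta_G/2$ be the discharge at the wall. In the fully nonlinear model, the pressure at the wall contains the corrector $\frac\rho2q^2\big((h_0+\zeta)^{-2}-h_w^{-2}\big)$. Its first part, integrated over the bottom of the solid, is the term multiplied by $\theta$ in \eqref{dim}. This part is absent from the linear-nonlinear model for which energy conservation is proved in \cite[Proposition 3.1]{Bocchi}, but it is kept in the equation of \cite[Theorem 3.11]{Bocchi}. By \eqref{energy}, it increases the total energy whenever the solid rises. So the argument of \cite{Bocchi} applies to $\theta=0$ only.
\end{remark}

\subsection{The impulse response function}
We write $f_\pm=\max(\pm f,0)$ and
\[
p(\lambda)=\frac{1}{\lambda^2\big(K_1(\lambda)^2+\pi^2I_1(\lambda)^2\big)},\qquad \av{f}=\int_0^\infty f(\lambda)p(\lambda)\,d\lambda .
\]
The following lemma is proved in Appendix \ref{app}. Its first part is classical: $k$ is Ward's function in supersonic flow theory \cite{Ward}, and similar formulas are used for nonreflecting boundary conditions \cite{AGH}.

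\begin{lemma}\label{kernel}
\begin{enumerate}
\item[(i)] We have $\av1=1$, $\av\lambda=\frac12$, $k(t)=\av{\lambda e^{-\lambda t}}$ and $Z(s)=\av{s/(s+\lambda)}$ for $s\notin(-\infty,0]$. In particular $k>0$, $k'<0$, $k(0)=\frac12$ and $\int_0^\infty k=1$.
\item[(ii)] If $\varphi$ is convex and continuous on $[0,\infty)$, then $\av\varphi\ge\int_0^1\varphi$.
\item[(iii)] For $0<\kappa\le\frac12$, we have $J(\kappa):=\int_0^\infty\min(k(t),\kappa)\,dt\ge2\sqrt{\kappa(1-\kappa)}$.
\end{enumerate}
\end{lemma}

As is usual for completely monotone kernels, we introduce the internal variables $w_\lambda=\lambda e^{-\lambda\,\cdot}*v$ and $u_\lambda=v-w_\lambda$. They satisfy
\[
\dot w_\lambda=\lambda u_\lambda,\qquad w_\lambda(0)=0,\qquad w=\av{w_\lambda},\qquad u=\av{u_\lambda}.
\]
The next lemma does not use the equation. The proof of (ii) is a level set argument in the spirit of Ledoux \cite{Ledoux}.

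\begin{lemma}\label{rad}
Let $x\in C^1([0,t])$ and $v=\dot x$.
\begin{enumerate}
\item[(i)] $\Rad(t)=\frac12\av{w_\lambda(t)^2/\lambda}+\int_0^t\av{u_\lambda^2}ds\ \ge\ w(t)^2+\int_0^tu^2ds$.
\item[(ii)] If $|x|\le1$ and $|v|\le1$ on $[0,t]$, then $\Rad(t)\ge\int_0^t\Phi(|v|)\,ds$, where
\[
\Phi(y)=\frac8{15}\Big(y^3+\big(y-\tfrac14\big)_+^2(1-y)\Big)\ge\frac8{15}y^3\qquad\text{for }0\le y\le1 .
\]
\item[(iii)] If $x\ge-X$ on $[0,t]$, then $w\le\frac12(x+X)$. If also $v\le V$ on $[0,t]$, with $V\ge0$, then $w\le\frac15(x+X+V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), integrate the identity $u_\lambda v=u_\lambda^2+\frac{d}{dt}\frac{w_\lambda^2}{2\lambda}$ and use the Cauchy-Schwarz inequality.

For the rest, extend $v$ by zero and $x$ by constants outside $[0,t]$. Let $j=\min(k,\kappa)$. Its superlevel sets are intervals $[0,r)$, and the integral of $v$ over an interval is an increment of $x$. The layer cake formula thus gives, under the assumptions of (ii) and (iii) respectively,
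\begin{equation}\label{layer}
\Big|\int_{\mathbb R}j(|s-s'|)v(s')\,ds'\Big|\le2\kappa,\qquad j*v\le\kappa(x+X).
\end{equation}
The first bound in (iii) is the case $\kappa=\frac12$. For the second, take $\kappa=\frac15$ and note that $(k-j)*v\le(1-J(\frac15))V\le V/5$.

To prove (ii), let $\chi_\tau=\operatorname{sgn}(v)\mathbf 1_{|v|>\tau}$, so that $v=\int_0^\infty\chi_\tau\,d\tau$. Since $\int_0^\infty k=1$,
\begin{align*}
\Rad(t)&=\frac14\iint_{\mathbb R^2}k(|s-s'|)\big(v(s)-v(s')\big)^2ds\,ds'\\
&=\frac14\int_0^\infty\!\!\iint_{\mathbb R^2}k(|s-s'|)\big(v(s)-v(s')\big)\big(\chi_\tau(s)-\chi_\tau(s')\big)\,ds\,ds'\,d\tau .
\end{align*}
The last integrand is non-negative. So at each level $\tau$ we may replace $k$ by $\min(k,\kappa_\tau)$, where $\kappa_\tau=\frac15\min(4\tau,1)^2$. Expanding the product and using \eqref{layer}, we obtain
\[
\Rad(t)\ge\int_0^t\int_0^{|v(s)|}\big(J(\kappa_\tau)|v(s)|-\kappa_\tau\big)\,d\tau\,ds .
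\]
Lemma \ref{kernel} gives $J(\kappa_\tau)\ge\frac45\min(4\tau,1)$. With $y=|v(s)|$, the inner integral is then at least $\frac8{15}y^3$ if $y\le\frac14$, and at least $\frac45y^2-\frac3{10}y+\frac1{30}$ if $y\ge\frac14$. In both cases this is $\Phi(y)$.
\end{proof}

\section{Long time behaviour}\label{sec:long}
We begin with the linear equation. As in \cite{Ursell}, and in \cite{Bocchi} for $F$, the algebraic tail comes from a branch cut. Let $M_0>0$ and $D(s)=M_0s^2+\frac12sZ(s)+1$.

\begin{lemma}\label{green}
There is $G\in C^\infty([0,\infty))$ with $\mathcal L(G)=1/D$. It satisfies $G(0)=0$, $G'(0)=1/M_0$, $\int_0^\infty G=1$ and $|G^{(j)}(t)|\le C(1+t)^{-3-j}$ for $j=0,1,2$. Moreover, as $t\to+\infty$,
\[
G(t)=-\frac1{t^3}+O\Big(\frac{\log t}{t^5}\Big),\qquad\int_t^\infty G=-\frac1{2t^2}+O\Big(\frac{\log t}{t^4}\Big).
\]
\end{lemma}
\begin{proof}
If $\operatorname{Re}s\ge0$ and $s\ne0$, then $\operatorname{Re}Z(s)>0$ by Lemma \ref{kernel}, hence $\operatorname{Re}(D(s)/s)>0$. By Appendix \ref{app}, $D$ extends continuously to each side of the cut $(-\infty,0]$, with $D(0)=1$ and
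\[
\operatorname{Im}D(-\lambda\pm i0)=\mp\frac\pi2\lambda^2p(\lambda)\neq0\qquad\text{for }\lambda>0.
\]
Also $D(s)\sim M_0s^2$ at infinity, uniformly in $|\arg s|\le\pi$. Thus $D$ has finitely many zeros $s_j$ in the cut plane, all with negative real part. Cauchy's formula shows that $1/D$ is the Laplace transform of
\[
G(t)=\sum_j\operatorname*{Res}_{s=s_j}\frac{e^{st}}{D(s)}-\frac12\int_0^\infty\frac{\lambda^2p(\lambda)}{|D(-\lambda+i0)|^2}\,e^{-\lambda t}\,d\lambda .
\]
The residues decay exponentially in $t$. The function $p(\lambda)/|D(-\lambda+i0)|^2$ decays exponentially at infinity and equals $1+O(\lambda^2\log\lambda)$ near $0$. This gives the bounds and the expansions. The values of $G(0)$, $G'(0)$ and $\int G$ are read from $1/D$ at infinity and at $0$.
\end{proof}

\begin{proposition}\label{tail}
Let $x$ be a global solution of \eqref{eq} such that $x$ and $v$ are bounded, $\inf x>-a$ and $\int_0^\infty|v|^3<\infty$. If $\theta=1$, assume also $\sup u<2$. Then, as $t\to+\infty$,
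\begin{equation}\label{exp}
x(t)=-\frac{x_0}{2t^2}-\frac1{t^3}\int_0^\infty x(s)\,ds+O\Big(\frac{\log t}{t^4}\Big),
\end{equation}
which is \eqref{dimtail} in dimensionless form.
\end{proposition}
\begin{proof}
By the equation $\dot v$ is bounded. Since $v\in L^3$, it follows that $v\to0$, and then $u\to0$. Hence $\dot v+x/M(x)\to0$. Integrating this over $[t,t+1]$ gives $x\to0$.

Now take $M_0=M(0)$ and write \eqref{eq} as
\begin{equation}\label{pert}
M_0\dot v+x+\frac u2=\mathcal N:=(M_0-M(x))\dot v-\frac12M'(x)v^2+\frac{\theta v^2}{2(2-u)^2}.
\end{equation}
Taking Laplace transforms and then differentiating in time, we find
\begin{equation}\label{duhamel}
x=x_0\int_t^\infty G+G*\mathcal N,\qquad v=-x_0G+G'*\mathcal N,\qquad\dot v=-x_0G'+\frac{\mathcal N}{M_0}+G''*\mathcal N .
\end{equation}
Let $A(t)=\sup_{s\le t}(1+s)^3(|v(s)|+|\dot v(s)|)$. We have $|\mathcal N|\le C(|x||\dot v|+v^2)$, and $x,v\to0$. So for every $\varepsilon>0$ there is $C_\varepsilon$ such that $|\mathcal N(s)|\le(C_\varepsilon+\varepsilon A(t))(1+s)^{-3}$ for all $s\le t$. Since $(1+\cdot)^{-4}*(1+\cdot)^{-3}\le C(1+t)^{-3}$, the last two formulas in \eqref{duhamel} give
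\[
A(t)\le C\big(|x_0|+C_\varepsilon+\varepsilon A(t)\big),
\]
with $C$ independent of $\varepsilon$ and $t$. Choosing $\varepsilon$ small, we see that $A$ is bounded. Therefore $x=-\int_t^\infty v=O(t^{-2})$ and $\mathcal N=O(t^{-5})$.

For $s\le t/2$ we have $G(t-s)=G(t)+O(st^{-4})$, while $s\ge t/2$ contributes $O(t^{-5})$ to $G*\mathcal N$. Hence $G*\mathcal N=-t^{-3}\int_0^\infty\mathcal N+O(t^{-4})$. Finally $\int_0^\infty u=(1-\int k)\int v=0$, so integrating \eqref{pert} gives $\int_0^\infty\mathcal N=\int_0^\infty x$. The first formula in \eqref{duhamel} now yields \eqref{exp}.
\end{proof}

\begin{remark}
The linear Cummins equation is the case $\mathcal N=0$. Its solution $x_0\int_t^\infty G$ therefore belongs to $L^2(t^\beta dt)$, $\beta\geq0$, exactly when $\beta<3$. This differs from Table 2 in the introduction of \cite{BCM}, where the non-dispersive solution is listed as not belonging to $L^2(t^2dt)$.
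\end{remark}

\section{The energy conserving equation}\label{sec:cons}
\begin{theorem}\label{thmA}
Let $\theta=0$, $\mu>0$ and $0<a<1$. There exists $x^*\in(a,+\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] If $-a<x_0<x^*$, the solution of \eqref{eq} is global, $\inf x>-a$, and \eqref{exp} holds.
\item[(ii)] If $x_0=x^*$, the solution is global and decreases to $-a$, with $\log(a+x(t))\sim-4\sqrt a\,t$.
\item[(iii)] If $x_0>x^*$, then $\tm<+\infty$ and $x(t)$ decreases to $-a$ as $t\to\tm$.
\end{enumerate}
The critical displacement is thus $\delta^*=h_0x^*$.
\end{theorem}
\begin{proof}
By \eqref{energy} and Lemma \ref{rad}(i),
\begin{equation}\label{cons}
M(x)v^2+x^2+w^2+\int_0^tu^2\,ds\le x_0^2,\qquad 0\le\Rad\le x_0^2 .
\end{equation}
So $x$, $v$ and $w$ are bounded, and $\tm<+\infty$ is possible only if $x\to-a$. Lemma \ref{rad}(ii), applied to $x/L$ with $L$ large, shows that $v\in L^3$. By Proposition \ref{tail}, \emph{every solution with $\inf x>-a$ is global and satisfies \eqref{exp}}. This covers $-a<x_0\le a$: indeed $u(t)\sim\dot v(0)t$ near $0$, with $\dot v(0)\ne0$, so the integral in \eqref{cons} is positive for $t>0$.

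Now let $x_0>0$, so that $v<0$ for small $t>0$. We divide these data into three sets:
\begin{itemize}
\item $x_0\in\mathcal T$ if $v$ has a first zero $t_1\in(0,\tm)$;
\item $x_0\in\mathcal S$ if $v<0$ on $(0,\tm)$ and $\tm=+\infty$;
\item $x_0\in\mathcal C$ if $v<0$ on $(0,\tm)$ and $\tm<+\infty$.
\end{itemize}
A solution satisfying \eqref{exp} is eventually negative and tends to $0$, so it is not decreasing. Hence $(0,a]\subset\mathcal T$, and $x$ decreases to $-a$ whenever $x_0\in\mathcal S\cup\mathcal C$.

\medskip\noindent\emph{Step 1: the first minimum is the lowest position.}
Let $x_0\in\mathcal T$. At $t_1$ we have $\dot v\ge0$ and $u=-w>0$, so \eqref{eq} gives $x(t_1)<0$. If $\dot v(t_1)=0$, differentiating \eqref{eq} gives $M\ddot v=\frac12k'*v>0$ at $t_1$. Then $v>0$ just before $t_1$, which is false. So $\dot v(t_1)>0$.

Suppose that $x$ comes back to the value $x(t_1)$ for the first time at $t_2>t_1$. For $t\ge t_1$ split $w=w_1+w_2$, where $w_1(t)=\int_0^{t_1}k(t-s)v(s)\,ds$. Then $\dot w_1>0$, because $k'<0$ and $v<0$ on $(0,t_1)$. Lemma \ref{rad}(i), with origin of time $t_1$, gives $\int_{t_1}^{t_2}(v-w_2)v\ge0$. Therefore
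\[
0\le T(t_2)=e(t_2)-e(t_1)=-\int_{t_1}^{t_2}uv\le\int_{t_1}^{t_2}w_1v=-\int_{t_1}^{t_2}\dot w_1\,\big(x-x(t_1)\big)<0,
\]
a contradiction. So $\inf x=x(t_1)>-a$, and the conclusion of (i) holds for all $x_0\in\mathcal T$.

\medskip\noindent\emph{Step 2: $\mathcal T$ and $\mathcal C$ are open.}
Put $a+x=y^2$. Then $v=2y\dot y$, $T=(4\mu y^2+\frac12)\dot y^2$, and \eqref{eq} becomes
\begin{equation}\label{yeq}
\big(4\mu y^2+\tfrac12\big)\ddot y=-y\,\big(4\mu\dot y^2+2x+u\big),\qquad y(0)=\sqrt{a+x_0},\quad\dot y(0)=0 .
\end{equation}
This equation is regular for all real $y$, and its solutions still satisfy $T+x^2+\Rad=x_0^2$. They are therefore global, and depend continuously on $x_0$ in $C^1$ on bounded intervals. The solution of \eqref{eq} exists up to the first zero of $y$. By Step 1, $x_0\in\mathcal C$ if and only if $y$ has a zero. Since \eqref{yeq} has the form $\ddot y=c(t)y$ with $c$ continuous, every zero is simple. So $\mathcal C$ is open. If $x_0\in\mathcal T$, there is $t>t_1$ with $v(t)>0$ and $y>0$ on $[0,t]$. Both conditions are open, so $\mathcal T$ is open.

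\medskip\noindent\emph{Step 3: solutions with $x_0\in\mathcal S$.}
We have $dT/dx=-2x-u$, which is bounded, so $T$ has a limit as $t\to+\infty$. This limit is $0$, because $y\to0$ and $T=(4\mu y^2+\frac12)\dot y^2$. Hence $v\to0$, $u\to0$ and $dT/dx\to2a$. It follows that
\begin{equation}\label{stick}
T\sim2a(a+x),\qquad v\sim-4\sqrt a\,(a+x),\qquad M(x)|v|\to\frac{\sqrt a}2 .
\end{equation}
This gives the behaviour described in (ii).

\medskip\noindent\emph{Step 4: if $x_0\in\mathcal S\cup\mathcal C$ and $\tilde x_0>x_0$, then $\tilde x_0\in\mathcal C$.}
Along the first descent, let $\sigma(z)=|v|$ be the speed at the position $z$. Then $T(z)=M(z)\sigma(z)^2$ satisfies
\begin{equation}\label{desc}
T'(z)=-2z+\sigma(z)-\omega(z),\qquad\omega(z)=\int_z^{x_0}k\Big(\int_z^{z'}\frac{dz''}{\sigma(z'')}\Big)dz' .
\end{equation}
We use tildes for the solution starting from $\tilde x_0$. Its first descent ends at a negative position, so $\tilde\sigma(x_0)>0=\sigma(x_0)$. Since $k$ is positive and decreasing, $\tilde\sigma>\sigma$ on $(z,x_0]$ implies $\tilde\omega(z)>\omega(z)$.

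If there were a largest $z\in(-a,x_0)$ with $\tilde\sigma(z)=\sigma(z)$, then \eqref{desc} would give $(\tilde T-T)'(z)<0$. This is impossible, as $\tilde T-T$ vanishes at $z$ and is positive to the right of it. So the first descent of $\tilde x$ continues down to $-a$, with $\tilde\sigma>\sigma$, and
\[
(\tilde T-T)'\le\tilde\sigma-\sigma\le\frac{\tilde T-T}{M\tilde\sigma}\qquad\text{on }(-a,x_0).
\]
If $\tilde x_0\in\mathcal S$, then $1/(M\tilde\sigma)$ is bounded near $-a$ by \eqref{stick}. Gronwall's lemma then keeps $\tilde T-T$ away from $0$ as $z\to-a$, which contradicts $\tilde T\to0$. Hence $\tilde x_0\in\mathcal C$.

\medskip\noindent\emph{Step 5: $\mathcal C$ is not empty.}
With $\varepsilon=1/x_0$, the function $\chi=x/x_0$ solves
\[
\Big(\mu+\frac{\varepsilon}{8(\varepsilon a+\chi)}\Big)\ddot\chi-\frac{\varepsilon\dot\chi^2}{16(\varepsilon a+\chi)^2}+\chi=-\frac12(\dot\chi-k*\dot\chi),\qquad\chi(0)=1,\quad\dot\chi(0)=0 .
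\]
For $\varepsilon=0$ the solution is $\chi_0=\int_t^\infty G$, with $M_0=\mu$ in Lemma \ref{green}. It is eventually negative, so it has a first zero $t_0$. As in Step 1, $\dot\chi_0$ can first vanish only where $\chi_0<0$. Hence $\dot\chi_0(t_0)=-2c<0$.

Fix $t'<t_0$ such that $\dot\chi_0(t')<-c$ and $\chi_0(t')<\eta:=\frac12\mu^{3/2}c^2$. As $\varepsilon\to0$, we have $\chi\to\chi_0$ in $C^1([0,t'])$, because $\chi_0>0$ there. So for large $x_0$ the solid is still on its first descent at time $t'$, with $0<x\le\eta x_0$ and $T\ge\mu c^2x_0^2$. By \eqref{cons} and \eqref{desc}, $T'(z)\le2a+x_0/\sqrt\mu$. For the rest of the descent we thus have
\[
T\ge\mu c^2x_0^2-(\eta x_0+a)\Big(2a+\frac{x_0}{\sqrt\mu}\Big)=\frac12\mu c^2x_0^2-O(x_0).
\]
For large $x_0$ this excludes both $\mathcal T$ and $\mathcal S$.

\medskip
To conclude, let $x^*=\inf(\mathcal S\cup\mathcal C)<+\infty$. Since $\mathcal T$ is open and contains $(0,a]$, we have $x^*>a$ and $x^*\notin\mathcal T$. Since $\mathcal C$ is open, $x^*\notin\mathcal C$. Hence $x^*\in\mathcal S$, and Step 4 gives $\mathcal C=(x^*,+\infty)$.
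\end{proof}

\begin{remark}
For $\theta=0$ the equation does not require the fluid height $h_0(1-u/2)$ at the wall to be positive. By \eqref{cons}, it is positive for all times if $x_0^2(1+1/\mu)<4$, and in particular under \eqref{old}.
\end{remark}

\section{The equation with the exterior quadratic term}\label{sec:quad}
In this section $\theta=1$, and we write $\Gamma=\Gamma_1$ and $X=|x_0|$. Condition \eqref{new} reads
\begin{equation}\label{hyp}
X<a\qquad\text{and}\qquad X^2\le\max\Big(\mu,\ \frac34\mu+\frac9{100}\Big).
\end{equation}

\begin{theorem}\label{thmB}
Under \eqref{hyp}, the solution of \eqref{eq} with $\theta=1$ is global and satisfies \eqref{exp}. For all times $|x|\le X$, and the fluid height at the wall is at least $\frac38h_0$.
\end{theorem}

The proof is a continuity argument. We set $V=\frac89$ and call $[0,t]$ \emph{admissible} if $t<\tm$ and
\begin{equation}\label{adm}
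|x|\le1,\qquad-1\le v\le V,\qquad u\le\frac54\qquad\text{on }[0,t].
\end{equation}
The term $v^2/(2-u)^2$ is most dangerous when the solid rises in a trough left by an earlier descent, that is, when $w<0$. To control this situation we introduce
\[
n_\lambda=(w_\lambda)_-,\qquad W=\av{n_\lambda}\ge(u-v)_+,\qquad S=\av{\frac{n_\lambda^2}{4\lambda}+\frac{n_\lambda^3}{\lambda}},\qquad\psi(y)=\frac y2+3y^2 .
\]
Lemma \ref{kernel} gives $\av\lambda=\frac12$ and $\langle\sqrt\lambda\rangle\le\frac23$. Also $\dot n_\lambda=-\lambda(v+n_\lambda)$ where $n_\lambda>0$. By the inequalities of H\"older and Jensen,
\begin{equation}\label{S}
S\ge\frac12W^2+\frac94W^3,\qquad\text{and}\qquad\dot S\le-v\,\psi(W)\quad\text{when }v\ge0 .
\end{equation}

\begin{lemma}\label{ledger}
If $[0,t]$ is admissible, then
\[
e(t)+S(t)+\frac1{2000}\int_0^t|v|^3ds\le X^2 .
\]
\end{lemma}
\begin{proof}
In \eqref{energy} we bound one half of $\Rad$ by Lemma \ref{rad}(i) and the other half by Lemma \ref{rad}(ii). Adding the identity $\frac d{dt}\av{n_\lambda^3/\lambda}=-3\av{n_\lambda^2(v+n_\lambda)}$, we obtain $e(t)+S(t)\le X^2-\int_0^tQ$, with
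\[
Q=\frac{u^2}2+\frac{\Phi(|v|)}2-\frac{v^3}{(2-u)^2}+3\av{n_\lambda^2(v+n_\lambda)} .
\]
It remains to show that $Q\ge|v|^3/2000$.

If $v\le0$, we use $(2-u)^{-2}\ge(1+u)/4$, together with
\[
\frac{u^2}2+\frac{|v|^3u}4\ge-\frac{|v|^3}{32},\qquad 3n_\lambda^2(|v|-n_\lambda)\le\frac49|v|^3 .
\]
This gives $Q\ge\big(\frac4{15}+\frac14-\frac1{32}-\frac49\big)|v|^3\ge0.04\,|v|^3$.

If $v>0$, then $\av{n_\lambda^2(v+n_\lambda)}\ge W^2(v+W)\ge u(u-v)_+^2$, so
\[
\frac Q{v^3}\ge\frac{\Phi(v)}{2v^3}+\frac{u^2+6u(u-v)_+^2}{2v^3}-\frac1{(2-u)^2}.
\]
For $u\le0$ this is at least $\frac4{15}-\frac14$. Let $0\le u\le\frac54$. Then
\[
\frac1{(2-u)^2}=\frac14+\frac u4+\frac{3-u}{4(2-u)^2}\,u^2\le\frac14+\frac u4+u^2 .
\]
So for $v\le\frac12$ we get $Q/v^3\ge\frac1{60}-\frac u4+3u^2\ge\frac1{60}-\frac1{192}$.

For $\frac12\le v\le V$, the function $\Phi(v)/v^3$ is decreasing, since its derivative is $-\frac45(v-\frac14)(v-\frac12)v^{-4}$. Moreover $\Phi(V)/(2V^3)>0.2838$ and $1/(2V^3)>0.71$. Let $\gamma(u)=(2-u)^{-2}-0.71u^2$. It is now enough to check that
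\[
\gamma(u)\le0.283\ \text{ on }[0,0.98],\qquad\gamma(u)-4(u-V)^2\le0.283\ \text{ on }[0.98,1.25].
\]
The function $\gamma'$ is convex, with $\gamma'(0)>0>\gamma'(0.28)$. So $\gamma$ has only one interior local maximum, at some $u_1<0.28$. Using $\gamma'(u_1)=0$, we find
\[
\gamma(u_1)=\frac{2-2u_1}{(2-u_1)^3}\le\frac{1.44}{1.72^3}<0.283 .
\]
Since $\gamma(0.98)<0.28$, the first bound follows. The second function has a convex derivative which is negative at $0.98$, so its maximum is at an endpoint. Its values there are less than $0.28$ and $0.15$.
\end{proof}

\begin{lemma}\label{bounds}
Assume \eqref{hyp}. On an admissible interval, $|x|\le X$, $v>-1$ and $u<\frac54$. If $X^2>\mu$, then also $v<V$.
\end{lemma}
\begin{proof}
Lemma \ref{ledger} gives $e\le X^2$, hence $|x|\le X$. We claim that
\begin{equation}\label{ev}
e\ge1.12\,X^2v^2 .
\end{equation}
Suppose first that $X^2>\mu$, so that $X^2\le\frac34\mu+0.09$. When $x^2\le0.09$,
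\[
8(a+x)(0.09-x^2)\le8(0.09+0.09x_+-x^2)<\frac34 .
\]
Hence $X^2-x^2\le\frac34M(x)$ in all cases, and
\[
M(x)v^2=e-x^2\le\frac e{X^2}(X^2-x^2)\le\frac{3e}{4X^2}M(x).
\]
So $v^2\le\frac34e/X^2\le\frac34$, which gives \eqref{ev} and $v<V$.

Suppose now that $X^2\le\mu$. Put $\xi=x/X$, $\hat\mu=\mu/X^2\ge1$ and $\beta=1/(8aX^2)\ge\frac18$. Since $X<a$,
\begin{equation}\label{Mb}
\hat\mu+\frac\beta{1+\xi_+}\le\frac{M(x)}{X^2}\le\hat\mu+\frac{\beta}{1-\xi_-} .
\end{equation}
Consequently
\begin{equation}\label{elow}
\frac e{X^2}\ge\frac98v^2-\frac18v^2\xi_++\xi^2\ge\frac98v^2-\frac{v^4}{256},
\end{equation}
and \eqref{ev} follows because $|v|\le1$.

By Lemma \ref{ledger}, \eqref{S}, \eqref{ev} and $X<1$, we now have
\[
P(v,W):=1.12v^2+\frac12W^2+\frac94W^3\le1 .
\]
In particular $v>-1$. The function $P$ is convex on $\mathbb R\times\mathbb R_+$, and its tangent plane at $(0.8,0.45)$ gives $P\ge1.01+1.792\,(v+W-\frac54)$. Hence $u\le v+W<\frac54$.
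\end{proof}

When $X^2\le\mu$, the energy bound alone does not give $v<V$. We show that the solid would lose too much energy while accelerating to this speed.

\begin{lemma}\label{speed}
Assume $X<a$ and $X^2\le\mu$. If $[0,t]$ is admissible, then $v(t)<V$.
\end{lemma}
\begin{proof}
Suppose that $v(t)=V$, and keep the notation of \eqref{Mb}. By \eqref{elow} and $e\le X^2$,
\begin{equation}\label{att}
-\frac13\le\xi(t)\le0.4,\qquad e(t)\ge0.886X^2,\qquad e(t)\ge\Big(\frac89+\xi(t)^2\Big)X^2\ \text{ if }\xi(t)\le0 .
\end{equation}
At time $t$ we also have $\hat\mu+\beta/(1+\xi_+)\le\frac{81}{64}(1-\xi^2)$. This gives first $\beta\le1.4\cdot\frac{17}{64}$, and then
\[
\hat\mu+\beta\le\frac{81}{64}(1-\xi^2)+\beta\xi_+\le\frac{81}{64}+\frac{16}{81}\beta^2<1.3 .
\]
In particular $\beta<0.3$. By \eqref{Mb}, $M(x)/X^2\le(1.3-\xi_-)/(1-\xi_-)$ on all of $[0,t]$.

Let $[s_0,t]\subset[0,t]$ be the largest interval on which $v\ge0$, $\xi\ge-0.8$ and $e\ge0.84X^2$. On it $\xi\le0.4$, and
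\[
v\ge\underline v(\xi):=\Big((0.84-\xi^2)\,\frac{1-\xi_-}{1.3-\xi_-}\Big)^{1/2}.
\]
On $[-0.8,0]$ the function $\underline v$ is increasing, and it is concave as the geometric mean of two concave functions. We have $\underline v(-0.8)>0.28$, and $\underline v>0.72$ on $[-0.24,0.4]$. On the other hand, Lemma \ref{rad}(iii) gives
\[
w\le\frac{1+\xi}2,\qquad w\le0.38\ \text{ if }\xi\le0,\qquad w\le0.46\ \text{ if }\xi\le0.4 .
\]
We claim that on $[s_0,t]$
\begin{equation}\label{fric}
\Gamma(u,v)+0.28\,\psi(W)\ge0,\qquad\text{and}\qquad\Gamma(u,v)+\psi(W)\ge0.15\ \text{ if }\xi\le0 .
\end{equation}

Consider first $u\le1$. For each $c\geq0$, the set where $v\ge0$ and $\Gamma\ge c$ is $\{c\le u<2,\ 0\le v\le(2-u)\sqrt{u-c}\}$, which is convex. If $\xi\le0$, the bounds above place $(v,w)$ below the broken line through $(0.28,0.1)$, $(0.72,0.38)$ and $(V,0.38)$. So $(u,v)$ lies in the convex hull of the points of the following table, in which the values of $\Gamma$ are rounded down:
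\[
\begin{array}{c|ccccc}
(u,v)&(0.18,0.28)&(0.34,0.72)&(0.508,V)&(1,V)&(1,0.28)\\\hline
\Gamma&0.156&0.151&0.153&0.209&0.921
\end{array}
\]
Hence $\Gamma\ge0.15$. If $\xi\ge0$, then $(u,v)$ lies in the convex hull of $(0.26,0.72)$, $(0.42,V)$, $(1,V)$ and $(1,0.72)$. At these four points $\Gamma>0.08$.

Consider next $1\le u\le\frac54$. Then $\Gamma(u,v)\ge\Gamma(u,V)$, which is concave in $u$, and
\[
\psi(W)\ge\frac52W-\frac13\ge\ell(u):=\frac52(u-V)-\frac13 .
\]
So it is enough to check \eqref{fric} at $u=1$ and $u=\frac54$, with $\Gamma(u,V)$ and $\ell(u)$ in place of $\Gamma(u,v)$ and $\psi(W)$. It holds there because
\[
\Gamma(1,V)>0.209,\quad\ell(1)>-0.056,\qquad\Gamma(\tfrac54,V)>-0.155,\quad\ell(\tfrac54)>0.569 .
\]
This proves \eqref{fric}.

By \eqref{energy}, \eqref{S} and \eqref{fric}, the function $e+0.28S$ is non-increasing on $[s_0,t]$. Since $S\le X^2-e$ by Lemma \ref{ledger}, we get
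\[
0.72\,e(s_0)+0.28X^2\ge e(t)\ge0.886X^2,\qquad\text{so}\qquad e(s_0)>0.84X^2 .
\]
Also $v(s_0)>0.28$, so $s_0>0$. The maximality of the interval then forces $\xi(s_0)=-0.8$. By \eqref{fric} again, $e+S$ is non-increasing on $[s_0,t]$, and $\frac d{dt}(e+S)\le-0.15\,v$ while $\xi\le0$. Using $X\ge X^2$, we conclude that
\[
e(t)\le X^2-0.15X\big(0.8-\xi(t)_-\big)\le\big(0.88+0.15\,\xi(t)_-\big)X^2 .
\]
This contradicts \eqref{att}, since $0.886>0.88$ and $\frac89+y^2>0.88+0.15y$ for all real $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The inequalities \eqref{adm} are strict at $t=0$. By Lemmas \ref{bounds} and \ref{speed}, they are strict on every admissible interval. Hence they hold on $[0,\tm)$, together with $|x|\le X<a$. The solution stays in a compact subset of its domain, so it is global, and $1-u/2\ge\frac38$. Lemma \ref{ledger} gives $v\in L^3$, and Proposition \ref{tail} applies.
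\end{proof}

In contrast with Theorem \ref{thmA}, the condition $X<a$ alone is not sufficient when $\theta=1$.

\begin{proposition}\label{dry}
Let $\theta=1$, $\mu\le10^{-3}$ and $x_0=-X$, with $0.99\le X<a$. Then $\tm<+\infty$, and the fluid height at the wall has lower limit $0$ as $t\to\tm$.
\end{proposition}
\begin{proof}
The solid starts by rising. As long as $v\ge0$ and $x\le0.1$, we have $0\le w\le0.55$ by Lemma \ref{rad}(iii). In particular $u\le v$. If $u\ge0$, the convexity inequality $u^2/(2-u)^2\ge\frac98u-\frac12$ gives $\Gamma\le\frac12$, and this bound is obvious if $u<0$. Since $dT/dx=-2x-\Gamma$, we get
\[
T\ge(X+x)\big(X-x-\tfrac12\big).
\]
So $v$ does not return to zero, and a global solution would reach $x=0.1$.

Suppose that $x=0.1$ is reached. For $0\le x\le0.1$ we have $T\ge0.425$ and $M\le0.1273$. Hence $v^2\ge3.33$, $u\ge1.27$ and $\Gamma\le2-3.33/0.73^2<-4.2$. Thus $dT/dx\ge4$ on this range. As $T\ge0.485$ at $x=0$, we find $T\ge0.885$ at $x=0.1$, where $M\le0.116$. There $v>2.7$ and $u>2$, which is impossible.

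Therefore $\tm<+\infty$, with $-X\le x<0.1$ and $0\le v\le2.55$ on $[0,\tm)$. The solution can leave every compact subset of its domain only if $\limsup u=2$.
\end{proof}

\appendix
\section{Modified Bessel functions}\label{app}
We use the following classical facts; see \cite[Chapter 10]{DLMF} and, for the zeros, \cite[\S15.7]{Watson}. The function $K_1$ has no zeros in $|\arg s|\le\pi$. Uniformly in this sector, $Z(s)=1-\frac1{2s}+O(s^{-2})$ at infinity and $Z(s)=O(s\log s)$ at $0$. For $\lambda>0$,
\begin{gather*}
K_0(\lambda e^{\pm i\pi})=K_0(\lambda)\mp i\pi I_0(\lambda),\qquad K_1(\lambda e^{\pm i\pi})=-K_1(\lambda)\mp i\pi I_1(\lambda),\\
I_0K_1+I_1K_0=\frac1\lambda,\qquad(\lambda K_1)'=-\lambda K_0,\qquad(\lambda I_1)'=\lambda I_0 .
\end{gather*}
It follows that $\operatorname{Im}Z(-\lambda\pm i0)=\pm\pi\lambda p(\lambda)$. The standard expansions of $K_1$ and $I_1$ show that $p(\lambda)=1+O(\lambda^2\log\lambda)$ at $0$, and that $p$ decays exponentially at infinity.

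\begin{proof}[Proof of Lemma \ref{kernel}]
(i) Cauchy's formula on a keyhole contour around $(-\infty,0]$ gives
\[
1-Z(s)=\av{\frac{\lambda}{s+\lambda}} .
\]
Letting $s\to0^+$ and $s\to+\infty$, we find $\av1=1$ and $\av\lambda=\frac12$. Inverting the Laplace transform gives the formula for $k$.

(ii) We use the sign change criterion of Karlin and Novikoff \cite{KN}. We have
\[
(1/p)'=2\lambda^2(\pi^2I_0I_1-K_0K_1),
\]
and the last factor increases from $-\infty$ to $+\infty$. Since $p(0^+)=1$, there is $\lambda_1$ such that $p>1$ on $(0,\lambda_1)$ and $p<1$ on $(\lambda_1,\infty)$. Moreover $\lambda_1<1$, because $\av1=1$. Thus $p-\mathbf 1_{(0,1)}$ is negative on $(\lambda_1,1)$ and positive on $(0,\lambda_1)\cup(1,\infty)$. By (i) it is orthogonal to affine functions. Let $L$ be the affine function which agrees with $\varphi$ at $\lambda_1$ and at $1$. By convexity $(\varphi-L)(p-\mathbf 1_{(0,1)})\ge0$, and we conclude by integrating.

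(iii) Choose $r\ge0$ with $k(r)=\kappa$. Then $J(\kappa)=\kappa r+\av{e^{-\lambda r}}\ge\kappa r+y$ by (ii), where $y=\int_0^1e^{-\lambda r}d\lambda$. Jensen's inequality gives $y^2\ge e^{-r}=1-ry$, that is, $r\ge1/y-y$. Hence
\[
J(\kappa)\ge\frac\kappa y+(1-\kappa)y\ge2\sqrt{\kappa(1-\kappa)} .\qedhere
\]
\end{proof}

\end{document}
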